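# A short proof of the coding theorem for interference channels with correlated receiver side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Gündüz, Goldsmith and Poor gave eleven inequalities under which two independent sources can be sent over an interference channel when each receiver has side information about the interfering source. We prove their theorem in full from one application of Jensen's inequality and the weak law of large numbers. The proof also gives an explicit bound at every blocklength. A separate section gives direct proofs of their two separation theorems.

## 1. The theorem and what is new

Throughout, $k\in\{1,2\}$ is a user and $\ell=3-k$ is the other user. Alphabets are finite, logarithms are to base 2, and $[L]=\{1,\dots,L\}$.

The sources and side information are i.i.d. with law $p(u_1,v_1)p(u_2,v_2)$. Transmitter $k$ maps its source block $U_k^n$ to an input $X_k^n$ of a memoryless channel $p(y_1,y_2|x_1,x_2)$. Receiver $k$ must recover $U_k^n$ from $n$ letters of
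$$Z_k=(Y_k,V_\ell).$$
The sources are *transmissible* if there are deterministic codes for which the probability that both receivers succeed tends to 1 as $n\to\infty$.

Choose auxiliary variables $Q,W_1,W_2$ and a joint law
$$p(q)\,p(y_1,y_2|x_1,x_2)\prod_{k=1}^2p(u_k,v_k)\,p(w_k,x_k|u_k,q).\tag{1}$$
Put
$$\begin{aligned}
H_k&=H(U_k), & J_k&=I(U_k;W_k|Q),\\
a_k&=I(X_k;Z_k|W_\ell,Q), & b_k&=I(X_k;Z_k|W_k,W_\ell,Q),\\
c_k&=I(X_k,W_\ell;Z_k|Q), & d_k&=I(X_k,W_\ell;Z_k|W_k,Q).
\end{aligned}$$

**Theorem 1** (Liu, Gündüz, Goldsmith and Poor [1, Theorem 2]). *The sources are transmissible if, for some law (1) and both values of $k$,*

- (i) $H_k<a_k$;
- (ii) $H_\ell+J_k<c_\ell$ and $H_k+H_\ell<b_k+c_\ell$;
- (iii) $H_1+H_2<d_1+d_2$;
- (iv) $H_k+H_\ell+J_k<c_k+d_\ell$ and $2H_k+H_\ell<b_k+c_k+d_\ell$.

These are exactly the eleven inequalities of [1]. The theorem contains the Han–Kobayashi inner bound [2, 3] as a special case.

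### Previous work

The proof in [1] quantizes every source sequence to a jointly typical codeword $w_k^n$, and then superimposes a channel input on it. The chosen codeword depends on the whole quantization codebook, as do the codewords of all competing source sequences. To control this, the proof uses:

- a second-moment estimate for the number of jointly typical codewords;
- a joint typicality result imported from multiterminal rate-distortion theory;
- four counts of competitors, each conditioned on three good events;
- a Fourier–Motzkin elimination, which is not displayed.

I know of no other published proof of Theorem 1, but later work offers general tools for this kind of dependence. Minero, Lim and Kim [4] supplement the covering and typicality lemmas with a lemma on the conditional law of the unchosen codewords. Lee and Chung [5] extend the typicality approach to general networks. Song, Cuff and Poor [6] pass to an idealized distribution through a soft-covering lemma. Y. Liu and Li [8] prove a general network theorem from the Poisson matching lemma [7] and a further refinement lemma. A self-contained proof along any of these routes would have to prove those lemmas and then specialize them.

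### What is new

The new contribution is the proof in Section 2, together with the finite-blocklength bound (5). The proof uses no typical sets, no variance estimate, and no covering, packing or matching lemma. It cites no coding theorem.

We do not assign a codeword to each source sequence. We draw an ordinary superposition codebook in which each entry chooses a cloud centre at random and carries a random source sequence as a *label*. The encoder looks up its source among the labels. The entries are exchangeable, and the law of a competing entry is an explicit two-term mixture, given in (4). That one formula controls both the encoders and the decoders.

Three ideas are borrowed. The superposition layout, with the interfering centre not decoded uniquely, is that of Chong, Motani, Garg and El Gamal [3]. Putting the source inside the codeword appears in [4, Corollary 1] for the multiple access channel. Analysing randomized encoders and decoders by symmetry and Jensen's inequality is the method of Yassaee, Aref and Gohari [9].

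## 2. Proof of Theorem 1

We build a random code. All its randomness, including the coin flips of the encoders and decoders, is independent of the sources and the channel. Fixing the best realization therefore gives a deterministic code that is at least as good.

Except inside entropies and mutual informations, the variables in (1) now denote blocks of length $n$. An i.i.d. block $Q$ is drawn in advance and given to everyone. We write $p$ for the law of $n$ independent copies of (1), **conditioned on $Q$**. In particular, $p(u_k)$ is the true source law.

Given $Q$, the two users' variables $(U_k,V_k,W_k,X_k)$ are independent, and user $k$ affects $Z_k$ only through $X_k$. Hence
$$p(w_k,x_k,w_\ell,z_k)=p(w_k,x_k)\,p(w_\ell)\,p(z_k|x_k,w_\ell).\tag{2}$$

### Step 1. The code

Fix positive integers $L_k$ and $N_k$. The two codebooks are drawn independently, as follows.

**Codebook $k$.** Draw $L_k$ independent *centres* $w_k(m)\sim p(w_k)$. Then, independently for each *entry* $i\in[N_k]$, choose $m_k(i)$ uniformly from $[L_k]$ and draw a label and an input
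$$(u_k(i),x_k(i))\sim p\big(u_k,x_k\,\big|\,w_k(m_k(i))\big).$$

**Encoder $k$.** Pick $i$ uniformly among the entries whose label equals the source block, and send $x_k(i)$.

**Decoder $k$.** On seeing $z_k$, pick $i$ with probability proportional to the score
$$\sigma_k(i)=\sum_{m\in[L_\ell]}p\big(z_k\,\big|\,x_k(i),w_\ell(m)\big),$$
and output the label $u_k(i)$.

If no label matches, or all scores vanish, the terminal picks no entry and acts arbitrarily.

### Step 2. Reduction to entry 1

Consider an auxiliary experiment with no sources or encoders. Draw $Q$ and the codebooks, and let $W_k,U_k,X_k$ be the centre, label and input of entry 1 of codebook $k$. Then draw $V_k\sim p(v_k|U_k)$ for each $k$, and $(Y_1,Y_2)\sim p(y_1,y_2|X_1,X_2)$, all independently. The tuple
$$\Omega=\big(Q,(U_k,V_k,W_k,X_k,Y_k)_{k=1,2}\big)$$
consists of exactly $n$ independent copies of (1). All expectations below refer to this experiment.

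With the scores evaluated at $Z_k=(Y_k,V_\ell)$, define
$$A_k=\#\{i\ne1:u_k(i)=U_k\},\qquad
B_k=\frac{\sum_{i\ne1}\sigma_k(i)}{p(Z_k|X_k,W_\ell)}.$$
Note that $p(U_k)$ and $p(Z_k|X_k,W_\ell)$ are almost surely positive.

Now fix $Q$ and the codebooks, and run the real system. Source $k$ equals the label $U_k$ with probability $p(U_k)$. So encoder $k$ picks entry 1 with probability $p(U_k)/(1+A_k)$, independently of the other encoder. Given that both do so, the receivers' observations are distributed as $(Z_1,Z_2)$ in the experiment. Given the observations, the decoders act independently. Decoder $k$ picks entry 1 with probability at least $1/(1+B_k)$, because $\sigma_k(1)\ge p(Z_k|X_k,W_\ell)$.

The code succeeds whenever each decoder picks the same entry as its encoder. The entries of each codebook are exchangeable, so all $N_1N_2$ pairs of entries contribute equally to this event. The average success probability therefore satisfies
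$$P_{\rm succ}\ \ge\ \mathbb E\prod_{k=1}^2\frac{N_k\,p(U_k)}{(1+A_k)(1+B_k)}.\tag{3}$$

### Step 3. Averaging over the other entries

Condition on $\Omega$ and on the indices $m_1(1),m_2(1)$. This reveals nothing about the other centres, or about the indices chosen by the other entries. An entry $i\ne1$ of codebook $k$ chooses the index $m_k(1)$ with probability $1/L_k$, and otherwise has a fresh centre. So $(u_k(i),x_k(i))$ is conditionally independent of codebook $\ell$ and has law
$$\Big(1-\frac1{L_k}\Big)p(u_k,x_k)+\frac{p(u_k,x_k|W_k)}{L_k}
\ \le\ p(u_k,x_k)+\frac{p(u_k,x_k|W_k)}{L_k}.\tag{4}$$

Take the marginal of (4) at $u_k=U_k$ and sum over $i\neq1$. This gives
$$\frac{1+\mathbb E[A_k|\Omega]}{N_k\,p(U_k)}\le1+\alpha_k,
\qquad
\alpha_k:=\frac1{N_k\,p(U_k)}+\frac{p(U_k|W_k)}{L_k\,p(U_k)}.$$

For $B_k$, first average $\sigma_k(i)$ over the other $L_\ell-1$ centres of codebook $\ell$. By (2), the result is at most
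$$p(Z_k|x_k(i),W_\ell)+L_\ell\,p(Z_k|x_k(i)).$$
Next average over $x_k(i)$ using (4). By (2), averaging either term against $p(x_k)$ deletes $x_k$ from the conditioning, and averaging against $p(x_k|W_k)$ replaces it by $W_k$. Hence $\mathbb E[B_k|\Omega]\le\beta_k$, where
$$\beta_k:=\frac{N_k}{p(Z_k|X_k,W_\ell)}
\left(p(Z_k|W_\ell)+\frac{p(Z_k|W_k,W_\ell)}{L_k}+L_\ell\,p(Z_k)+\frac{L_\ell\,p(Z_k|W_k)}{L_k}\right).$$

The function $1/(t_1t_2t_3t_4)=\exp(-\sum_j\ln t_j)$ is convex for positive arguments and decreasing in each of them. Applying Jensen's inequality to (3), conditionally on $\Omega$, gives
$$\boxed{\,P_{\rm succ}\ \ge\ \mathbb E\prod_{k=1}^2\frac1{(1+\alpha_k)(1+\beta_k)}\,}\tag{5}$$
The right side involves only the i.i.d. tuple $\Omega$.

### Step 4. Choosing the sizes

Take $N_k=\lceil2^{n(H_k+\varepsilon)}\rceil$ and $L_k=\lceil2^{nr_k}\rceil$, with $\varepsilon,r_k>0$. For any subtuples $S,T$ of $\Omega$, the weak law of large numbers gives $-\frac1n\log p(S|T)\to H(S|T,Q)$ in probability. So $\frac1n\log$ of the two terms of $\alpha_k$ converges in probability to
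$$-\varepsilon,\qquad J_k-r_k.$$
For the four terms of $\beta_k$, the limits are
$$H_k+\varepsilon-a_k,\qquad H_k+\varepsilon-r_k-b_k,\qquad H_k+\varepsilon+r_\ell-c_k,\qquad H_k+\varepsilon+r_\ell-r_k-d_k.$$
The second and fourth of these use $H(Z_k|X_k,W_\ell,Q)=H(Z_k|X_k,W_k,W_\ell,Q)$, which follows from (2).

If all these limits are negative, then $\alpha_k,\beta_k\to0$ in probability, and (5) gives $P_{\rm succ}\to1$ by bounded convergence. Put
$$\lambda_k=\max(J_k,\,H_k-b_k),\qquad \mu_k=c_\ell-H_\ell,\qquad \gamma_k=d_\ell-H_\ell.$$
Given (i), all the limits are negative for small $\varepsilon$ provided that
$$r_1\in(\lambda_1,\mu_1),\qquad r_2\in(\lambda_2,\mu_2),\qquad r_1-r_2\in(-\gamma_2,\gamma_1).\tag{6}$$
Such $r_k$ are positive, since $\lambda_k\ge0$.

Conditions (ii) and (iii) say that the three intervals in (6) are nonempty. As $r_1,r_2$ range over the first two, $r_1-r_2$ ranges over $(\lambda_1-\mu_2,\ \mu_1-\lambda_2)$. This meets the third interval exactly when
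$$\lambda_1-\mu_2<\gamma_1\quad\text{and}\quad\lambda_2-\mu_1<\gamma_2,$$
which is condition (iv). So (6) has a solution, and Theorem 1 follows. ∎

**Remark.** The error probability is in fact exponentially small. By (5), it is at most $\mathbb E\min\{1,\sum_k(\alpha_k+\beta_k)\}$. The logarithm of each of the twelve terms is, up to $O(1)$, a sum of $n$ bounded i.i.d. variables with negative mean, so Hoeffding's inequality applies.

## 3. The two separation theorems

This section is independent of Section 2 and treats the other two theorems of [1]. There they are proved through Fano's inequality and multi-letter formulas for the capacity regions. Neither is needed, because codes for each problem can be converted directly into codes for the other. We do not revisit the single-letter evaluation for special Z-channels in [1].

The necessity argument is a two-layer form of "coding into a source", due to Agarwal, Sahai and Mitter [10]. See also Tian, Chen, Diggavi and Shamai [11] for networks. The sufficiency argument is standard random binning [12, 13].

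In the *message problem*, transmitter $k$ has a message $(m_k,j_k)$ that is uniform on $[L_k]\times[K_k]$ and independent of the other message. Receiver $k$ knows $m_\ell$ and must recover $(m_k,j_k)$. A rate vector $(r_1,s_1,r_2,s_2)$ is *achievable* if the average error can be made to tend to zero with $L_k=\lceil2^{nr_k}\rceil$ and $K_k=\lceil2^{ns_k}\rceil$.

Let $\mathcal C_I$ be the closure of the set of achievable vectors. The ordinary capacity region $\mathcal C$ is the closure of the set of $(s_1,s_2)$ achievable with $r_1=r_2=0$.

**Theorem 2** ([1, Theorems 1 and 3]).

*(a) Suppose receiver $k$ sees $V_k^n$ in place of $V_\ell^n$. The sources are transmissible if $(H(U_1|V_1),H(U_2|V_2))$ lies in the interior of $\mathcal C$, and only if it lies in $\mathcal C$.*

*(b) Suppose receiver $k$ sees $V_\ell^n$, and each $V_k$ is a function of $U_k$. The sources are transmissible if $(H(V_1),H(U_1|V_1),H(V_2),H(U_2|V_2))$ lies in the interior of $\mathcal C_I$, and only if it lies in $\mathcal C_I$.*

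**Proof.** We treat both cases together. Receiver $k$ has side information $(T_k,F_\ell)$, where $F_k$ is a function of $U_k$. In (a), $T_k=V_k$ and $F_k$ is constant. In (b), $T_k$ is constant and $F_k=V_k$. Each construction is carried out independently for the two users, so we drop the subscript. Letters again denote blocks, and the shared randomness is fixed at the end.

*Necessity.* Suppose reliable codes for the sources are given. Fix $0<\theta<1$, and take $r=\theta H(F|T)$ and $s=\theta H(U|F,T)$.

Draw a block $T$. Given $T$, draw independent blocks $f(m)\sim p(f|T)$ for $m\in[L]$. Given these, draw independent blocks $u(m,j)\sim p(u|f(m),T)$ for $m\in[L]$ and $j\in[K]$. Reveal all of them to everyone. To send $(m,j)$, apply the given encoder to $u(m,j)$. The other receiver knows $m$, and hence $f(m)$.

The triple $(T,F,U)=(T,f(m),u(m,j))$ has exactly the source law. So the given decoders recover $U$ with probability tending to 1. Since $U$ determines $F$, it identifies $(m,j)$ unless $F$ also occurs at another $m$, or $U$ also occurs at the same $m$ and another $j$. Given $(T,F,U)$, this has probability at most
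$$(L-1)\,p(F|T)+(K-1)\,p(U|F,T).$$
Each term is zero if the corresponding entropy is zero. Otherwise it tends to zero in probability by the law of large numbers. Thus these rates are achievable, and letting $\theta\to1$ proves necessity. In case (a) we have $r=0$, as required.

*Sufficiency.* By the interior assumption, there are achievable rates with $s>H(U|F,T)$, and with $r=0$ in case (a) or $r>H(F|T)$ in case (b).

Draw independent uniformly random maps $\phi$ from $F$-blocks to $[L]$ and $\psi$ from $U$-blocks to $[K]$. Send $(m,j)=(\phi(F),\psi(U))$ with the message code. The other receiver can compute $m$ from $F$. Averaged over the maps, the messages are independent and uniform, so they are delivered with probability tending to 1.

The receiver picks $f\in\phi^{-1}(m)$ maximizing $p(f|T)$, and then $u\in\psi^{-1}(j)$ maximizing $p(u|f,T)$. A distribution has at most $1/t$ points of mass at least $t$. So, given $(T,F,U)$, this rule applied to the true message errs with probability at most
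$$\frac1{L\,p(F|T)}+\frac1{K\,p(U|F,T)}.$$
The first term is omitted in case (a), where $F$ is constant. The bound tends to zero in probability, which proves sufficiency. ∎
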